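\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\lep}{|\ln\eps|}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Stable vortices of arbitrarily high degree for two-component Ginzburg--Landau systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The only stable vortices of the classical Ginzburg--Landau equation in $\RR^2$ are the radial ones of degree $\pm1$. We show that both the degree bound and the symmetry fail for the two-component system with attractive interaction. An explicit inequality on the coefficients makes the equivariant solution of degree $[1,n]$ stable, in the plane and in all large disks. For any attractive interaction, however weak, stable entire solutions of degree $[1,n]$ exist once the ratio $\eps$ of the two healing lengths is small. Their shape depends on the sign of one chemical potential. If it is negative, the equivariant solution is stable up to a degree of order $\eps^{-2/3}$, and this order is sharp. If it is positive, the equivariant solution is unstable for every $n\ge2$, and we construct stable solutions without radial symmetry, in which $n$ simple vortices of one component are bound to a single vortex of the other.
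\end{abstract}

\section{Introduction}

For a map $\Psi=(\psi_+,\psi_-)$ from a domain $\Omega\subset\RR^2$ to $\CC^2$, consider the energy
$$
E(\Psi;\Omega)=\int_\Omega \frac12|\nabla\Psi|^2+\frac14\cA\big(|\psi_+|^2-t_+^2,\,|\psi_-|^2-t_-^2\big),
$$
where $\cA(X,Y)=A_+X^2+2BXY+A_-Y^2$. The standing hypothesis on the constants is
\begin{equation}\tag{H}
A_\pm>0,\qquad t_\pm>0,\qquad \gamma:=1-\frac{B^2}{A_+A_-}>0 .
\end{equation}
Critical points solve
\begin{equation}\label{sys}
-\Delta\psi_\pm+V_\pm\psi_\pm=0,\qquad V_\pm=A_\pm(|\psi_\pm|^2-t_\pm^2)+B(|\psi_\mp|^2-t_\mp^2).
\end{equation}
An entire solution with $|\psi_\pm|\to t_\pm$ at infinity has a degree $[n_+,n_-]$, and after conjugating components we may suppose $n_\pm\ge0$. A solution is \emph{stable} if
$$
E''(\Psi)[\Phi]=\int|\nabla\Phi|^2+V_+|\phi_+|^2+V_-|\phi_-|^2+2\cA\big(\re\bar\psi_+\phi_+,\,\re\bar\psi_-\phi_-\big)\ge0
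$$
for all smooth, compactly supported $\Phi=(\phi_+,\phi_-)$. The \emph{equivariant} solution of degree $[n_+,n_-]$ in the disk $\DD_R$ is the one of the form $\psi_\pm=f_\pm(r)e^{in_\pm\theta}$ with $f_\pm>0$ for $r>0$ and $f_\pm(R)=t_\pm$. We allow $R=\infty$, with $\DD_\infty=\RR^2$. Our question is which degrees, and which shapes, a stable vortex can have.

For the single equation
\begin{equation}\label{GL}
-\Delta u=(1-|u|^2)u\quad\text{in }\RR^2
\end{equation}
the answer is now complete. The equivariant solution $U$ of degree one is stable, and those of higher degree are not \cite{LL,M95,OS}. Up to symmetries, $U$ is the only nonconstant locally minimizing solution \cite{M96,San,Sh}. Non-radial solutions of high degree exist \cite{CLWY}, but Liu and Zhao \cite{LZ} have recently proved that every nonconstant stable solution with $|u|\to1$ is $U$ or $\overline U$, up to a translation and a constant phase.

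Work on the system has concentrated on degrees $0$ and $1$. Alama, Bronsard and Mironescu \cite{ABM1,ABM2} treated the balanced case $A_+=A_-$, $t_+=t_-$. Under (H), Alama and Gao \cite{AG1} constructed the equivariant solutions of all degrees. In \cite{AG2} they proved that the one of degree $[1,1]$ is stable for $B<0$, and unstable in large disks for small $B>0$; see \cite{DY} for non-degeneracy. Their restriction to degree one is motivated by the scalar theory, and by an instability theorem for $|n_\pm|\ge2$ quoted from Gao's thesis. We show that instability can fail when only one of the two degrees exceeds one, however large that degree is.

\begin{theorem}\label{main1}
Assume \textup{(H)}.
\begin{description}
\item[(i)] Let $n\ge1$ and $B<0$, and suppose that
\begin{equation}\label{crit}
\tau:=1-\frac{A_-t_-^2}{|B|t_+^2}>0\qquad\text{and}\qquad \frac{|B|}{A_+}\,\gamma\,\tau^2\ge12\,n^3 .
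\end{equation}
Then for $(A_+t_+^2)^{-1/2}\le R\le\infty$ the equivariant solution of degree $[1,n]$ in $\DD_R$ is stable. In fact $E''(\Psi)[\Phi]>0$ for every nonzero $\Phi\in H^1_0(\DD_R;\CC^2)$ with bounded support.
\item[(ii)] Let $1\le n_+\le n_-$ and $n_-\ge2$. If the entire equivariant solution of degree $[n_+,n_-]$ is stable, then $B<0$ and $n_+=1$.
\end{description}
\end{theorem}

For example, \eqref{crit} holds for $A_+=t_+=1$, $B=-K$, $A_-=2K^2$, $t_-^2=1/(4K)$ with $K\ge96n^3$. For finite $R$, part (i) makes $\Psi$ a strict local minimizer in $H^1$ for its boundary values.

To describe the attractive range $B<0$ further, we introduce three dimensionless parameters,
$$
\kappa=\frac{|B|t_+^2}{A_-t_-^2},\qquad \eps^2=\gamma\,\frac{A_+t_+^2}{A_-t_-^2},\qquad \sigma=\frac{t_-^2}{\eps^2t_+^2}.
$$
They take all positive values independently, and $\gamma=(1+\sigma\kappa^2)^{-1}$. Put $u=\psi_+/t_+$ and $v=\psi_-/t_-$, and take $(\gamma A_+t_+^2)^{-1/2}$ as the unit of length. Then $t_+^{-2}E=\int e(u)+\sigma\eps^2e_\eps(u,v)$, where
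$$
e(u)=\frac{|\nabla u|^2}2+\frac{(1-|u|^2)^2}4,\qquad e_\eps(u,v)=\frac{|\nabla v|^2}2+\frac{(|v|^2-a(u))^2}{4\eps^2},
$$
and $a(u)=1-\kappa+\kappa|u|^2$. The system \eqref{sys} becomes
\begin{equation}\label{uv}
-\Delta u=(1-|u|^2)u+\sigma\kappa\,(|v|^2-a(u))u,\qquad -\eps^2\Delta v=(a(u)-|v|^2)v .
\end{equation}

\begin{theorem}\label{main2}
Fix any $\kappa>0$ and $\sigma>0$. For every $n\ge2$ and all sufficiently small $\eps$, the system \eqref{uv} has a stable entire solution of degree $[1,n]$. More precisely:
\begin{description}
\item[(i)] If $\kappa>1$, there are $c,C,\eps_0>0$, depending only on $\kappa,\sigma$, such that for $\eps<\eps_0$ the entire equivariant solution of degree $[1,n]$ is stable for $1\le n\le c\,\eps^{-2/3}$ and unstable for $n\ge C\eps^{-2/3}$.
\item[(ii)] If $\kappa<1$ and $\eps<\eps_0(\kappa,\sigma)$, it is unstable for every $n\ge2$.
\item[(iii)] If $\kappa\le1$, $n\ge2$ and $\eps<\eps_0(\kappa,\sigma,n)$, there is an entire solution $(u,v)$ of degree $[1,n]$ and finite potential energy whose energy is not decreased by any compactly supported $H^1$ perturbation with sup norm at most $1/4$. In particular it is stable. If $\kappa<1$, then $u$ vanishes only at the origin, and $v$ has exactly $n$ zeros $x_1,\dots,x_n$. These are non-degenerate, have degree $+1$, and satisfy
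$$
|x_i|\le C\lep^{-1/2},\qquad |x_i-x_j|\ge c\,\lep^{-1/2}\quad(i\ne j),
$$
with $c,C>0$ independent of $\eps$. Thus $|v|$ is not radial about any point.
\end{description}
\end{theorem}

To our knowledge, these are the first stable entire solutions of \eqref{sys} with a degree larger than one, and the first in which the modulus of a component is not radial. Since $\kappa$ may be as small as we please, the conclusion of Liu and Zhao is destroyed by arbitrarily weak attractive couplings.

The mechanism is that a vortex of $u$ lowers $a(u)$, the preferred density of $v$, and so acts as a pinning site for $v$. Pinning of several vortices, or of a giant vortex, by a \emph{prescribed} inhomogeneity is well known \cite{AS,LM,AAB}; the scale $\lep^{-1/2}$ already appears in the work of Andr\'e and Shafrir \cite{AS}. Here the problem is translation invariant. The site is produced by the solution, and is free to move and deform.

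The paper is arranged as follows. Section 2 proves a minimum principle for the logarithmic derivatives of the equivariant profiles, which is the main tool for Theorem~\ref{main1}. Section 3 sets up the Fourier decomposition of $E''$, after \cite{M95,AG2}. Section 4 proves stability under \eqref{crit}, and Section 5 proves the instability statements. The non-symmetric solutions are constructed in Section 6.

\subsection*{Two-component Bose--Einstein condensates}

Consider a homogeneous mixture of two condensates with atomic masses $m_1,m_2$, bulk densities $\varrho_1,\varrho_2$ and coupling constants $g_1,g_2,g_{12}$, where $-\sqrt{g_1g_2}<g_{12}<0$. The change of variables in \cite{AG2} gives
$$
\gamma=1-\frac{g_{12}^2}{g_1g_2},\qquad \kappa=\frac{|g_{12}|\varrho_1}{g_2\varrho_2},\qquad \eps^2=\gamma\,\frac{m_1g_1\varrho_1}{m_2g_2\varrho_2}.
$$
So Theorem~\ref{main2} describes an arbitrary attractive miscible mixture as $m_2/m_1\to\infty$. The chemical potential of the heavy species is $g_2\varrho_2(1-\kappa)$. When it is negative, the largest stable equivariant degree is of order $(m_2/m_1)^{1/3}$. This exponent is consistent with the critical velocity for surface modes computed by Anglin \cite{Ang}. Stable multiply quantized vortices in mixtures have been found numerically in rotating traps \cite{KOM} and in the immiscible regime \cite{PGGB}. The present results need no trap, rotation or phase separation.

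\section{Properties of equivariant solutions}

In Sections 2--5 we assume $n_\pm\ge1$. A formula written without the subscripts $\pm$ holds for each component. The profiles solve
\begin{equation}\label{ode}
-f''-\frac{f'}r+\frac{n^2}{r^2}f+Vf=0 .
\end{equation}
We take the following facts from \cite[Sections 1--3]{AG1}.

\begin{prop}\label{AG}
For $0<R\le\infty$ the equivariant solution exists and is unique. The functions $f_\pm/r^{n_\pm}$ are smooth and positive up to $r=0$. If $R=\infty$, then
\begin{equation}\label{asy}
\lim_{r\to\infty}r^3f_\pm f_\pm'=\frac{A_\mp n_\pm^2-Bn_\mp^2}{A_+A_--B^2}.
\end{equation}
\end{prop}

By \eqref{ode}, every $y\in H^1_0(0,R)$ with bounded support which vanishes near $0$ satisfies
\begin{equation}\label{gs}
\int_0^R\Big[y'^2+\Big(\frac{n^2}{r^2}+V\Big)y^2\Big]r\,dr=\int_0^Rf^2\big[(y/f)'\big]^2r\,dr .
\end{equation}
Let a dot denote differentiation in $s=\ln r$, and define
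$$
h_\pm=\frac{rf_\pm'}{f_\pm},\qquad N_\pm=A_\pm r^2f_\pm^2,\qquad S_\pm=n_\pm^2-\frac{B}{A_\mp}N_\mp h_\mp .
$$
Then $h\to n$ as $r\to0$, and
\begin{equation}\label{ric}
\dot h+h^2=n^2+r^2V,\qquad \dot N=2(1+h)N .
\end{equation}
Differentiating the first equation and eliminating $r^2V$ gives
\begin{equation}\label{heq}
-\tfrac12\ddot h+(1-h)\dot h+h^2+Nh=S .
\end{equation}

The next lemma is essentially in \cite{AG1} for $R=\infty$; we need it for disks as well.

\begin{lemma}\label{mono}
If $B<0$, then $f_\pm\le t_\pm$, and $f_\pm'(r)>0$ for every finite $r\in(0,R]$.
\end{lemma}

\begin{proof}
Let $M_\pm=\sup(f_\pm^2-t_\pm^2)$. If $M_\pm>0$, then $V_\pm<0$ at a maximum point of $f_\pm$, so $A_\pm M_\pm<|B|M_\mp$. Hence if one of $M_\pm$ is positive, both are, and $A_+A_-<B^2$. This contradicts (H), so $f_\pm\le t_\pm$.

The functions $p_\pm=f_\pm'$ satisfy
$$
-p_\pm''-\frac{p_\pm'}r+\Big(\frac{1+n_\pm^2}{r^2}+V_\pm+2A_\pm f_\pm^2\Big)p_\pm+2Bf_+f_-p_\mp=\frac{2n_\pm^2}{r^3}f_\pm>0 .
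$$
Put $y_\pm=\min(p_\pm,0)$. These vanish near $0$. They also vanish at $R$ if $R<\infty$, and for large $r$ if $R=\infty$, by \eqref{asy}. Multiply by $ry_\pm$, integrate and add. Since $Bp_\mp y_\pm\ge By_+y_-$ and $\cA\ge0$, identity \eqref{gs} gives $\int(y_+^2+y_-^2)r^{-1}dr\le0$. Thus $h_\pm\ge0$ and $S_\pm\ge n_\pm^2$.

At an interior zero of $h$, the left side of \eqref{heq} would be nonpositive, so there is none. Finally, for $R<\infty$ we have $V(R)=0$, and so
\begin{equation}\label{bc}
\dot h=n^2-h^2\quad\text{at }r=R .
\end{equation}
Together with $h\ge0$, this excludes $h(R)=0$.
\end{proof}

\begin{lemma}\label{minp}
Let $B<0$, and consider either component. Let $0\le r_0<R$, $0<m\le n$ and $b\ge m^2+m$. If $h(r_0)\ge m$ and $S\ge bm$ on $(r_0,R)$, then
$$
(b+N)h\ge bm\quad\text{on }(r_0,R).
$$
\end{lemma}

\begin{proof}
Put $Z=(b+N)h$, and suppose that $\inf Z<bm$. We have $Z(r_0)\ge bm$, and $h<m$ wherever $Z<bm$. If $R=\infty$, then \eqref{asy} gives $\lim Z=\lim Nh=\lim S\ge bm$. If $R<\infty$ and $Z(R)<bm$, then $\dot Z(R)>0$ by \eqref{bc}. In both cases the infimum is attained at an interior point.

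Let $x=N/(b+N)$. By \eqref{ric},
$$
\dot x=2(1+h)x(1-x),\qquad \dot Z=(b+N)G,\qquad G:=\dot h+2xh(1+h).
$$
At the minimum point $G=0$ and $\dot G\ge0$. That is,
$$
\dot h=-2xh(1+h),\qquad -\tfrac12\ddot h\le2x(1-x)h(1+h)^2+x(1+2h)\dot h .
$$
It follows that
$$
-\tfrac12\ddot h+(1-h)\dot h\le2h(1+h)\,x\big[2h-(2+3h)x\big]\le\frac{2(1+h)}{2+3h}h^3\le h^3 .
$$
Now \eqref{heq} and $h<m$ give $bm\le S\le(h^2+h+N)h\le Z<bm$, a contradiction.
\end{proof}

\section{Decomposition of $E''(\Psi)$}

Let $\Psi$ be equivariant. Expand a test function, with real coefficients, as
$$
\phi_\pm e^{-in_\pm\theta}=p^0_\pm+iq^0_\pm+\sum_{k\ge1}\big(p^k_\pm\cos k\theta-iq^k_\pm\sin k\theta+\tilde p^k_\pm\sin k\theta+i\tilde q^k_\pm\cos k\theta\big).
$$
Writing $y=(p_+,q_+,p_-,q_-)$ and integrating in $\theta$, we obtain
\begin{equation}\label{dec}
E''(\Psi)[\Phi]=2\pi Q_0(y^0)+\pi\sum_{k\ge1}\big[Q_k(y^k)+Q_k(\tilde y^k)\big],
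\end{equation}
where $Q_k(y)=\int_0^R(|y'|^2+y\cdot M_ky)\,r\,dr$ and the symmetric matrix $M_k$ is defined by
$$
y\cdot M_ky=\sum_\pm\Big[\Big(\frac{k^2+n_\pm^2}{r^2}+V_\pm\Big)(p_\pm^2+q_\pm^2)-\frac{4kn_\pm}{r^2}p_\pm q_\pm\Big]+2\cA(f_+p_+,f_-p_-).
$$
With $p=f\alpha$ and $q=f\beta$, identity \eqref{gs} gives, for $y\in C_c^\infty(0,R)$,
\begin{equation}\label{Qab}
Q_k=\int\Big\{\sum_\pm f^2\big[\dot\alpha^2+\dot\beta^2+k^2(\alpha^2+\beta^2)-4kn\alpha\beta\big]+2r^2\cA(f_+^2\alpha_+,f_-^2\alpha_-)\Big\}ds .
\end{equation}
Let $\cL_k=-\partial_r^2-r^{-1}\partial_r+M_k$, and let $z=(f_+',\,n_+f_+/r,\,f_-',\,n_-f_-/r)$ be the translation mode. Differentiation of \eqref{ode} shows that
\begin{equation}\label{jac}
\cL_1z=0,\qquad \cL_2(z/r)=\frac2{r^2}\,(V_+f_+,\,0,\,V_-f_-,\,0).
\end{equation}

Call $Q_k$ \emph{strongly positive} if there are functions $\omega_1,\dots,\omega_4$, smooth and positive for all finite $r\in(0,R]$, such that
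\begin{equation}\label{sp}
Q_k(y)\ge\sum_i\int_0^R\omega_i^2\big[(y_i/\omega_i)'\big]^2r\,dr\qquad\text{for all }y\in C_c^\infty(0,R).
\end{equation}

\begin{lemma}\label{red}
If every $Q_k$ is strongly positive, then $E''(\Psi)[\Phi]>0$ for all nonzero $\Phi\in H^1_0(\DD_R)$ with bounded support.
\end{lemma}

\begin{proof}
The space $C_c^\infty(\DD_R\setminus\{0\})$ is dense in $H^1_0(\DD_R)$. By \eqref{dec} and Fatou's lemma, $E''(\Psi)[\Phi]$ is at least the right side of \eqref{sp}, evaluated on any one of the vectors $y^k,\tilde y^k$. If $E''(\Psi)[\Phi]=0$, each Fourier coefficient is therefore a multiple of the corresponding $\omega_i$. It vanishes at the outer boundary, so it is zero.
\end{proof}

\begin{prop}\label{easy}
If $B<0$, then $Q_k$ is strongly positive for $k=0$, $k=1$ and $k\ge2\max(n_+,n_-)$.
\end{prop}

\begin{proof}
For $k\ne1$ this can be read off from \eqref{Qab}. For $k=1$, the components of $z$ are positive by Lemma~\ref{mono}. Put $\eta_i=y_i/z_i$. Since $\cL_1z=0$,
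$$
Q_1(y)=\int_0^R\Big[\sum_iz_i^2\eta_i'^2-\sum_{i<j}(M_1)_{ij}z_iz_j(\eta_i-\eta_j)^2\Big]r\,dr .
$$
The off-diagonal entries of $M_1$ are $0$, $-2n_\pm/r^2$ and $2Bf_+f_-$, all nonpositive.
\end{proof}

\section{Stability}

In this section the degree is $[1,n]$, and the hypotheses of Theorem~\ref{main1}(i) hold. Only the modes $2\le k<2n$ remain. They are controlled by one pointwise inequality.

\begin{prop}\label{key}
On $(0,R)$ we have $\gamma N_-h_-\ge2n\,(n^2-h_-^2)$.
\end{prop}

\begin{proof}
Define $r_0\in(0,R)$ by $f_+(r_0)^2=\tau t_+^2$.

\emph{Step 1: the region $r\le r_0$.} Here $V_-\ge-A_-t_-^2+|B|(1-\tau)t_+^2=0$. Hence
$$
\big(r^{2n+1}(f_-/r^n)'\big)'=r^{n+1}V_-f_-\ge0,
$$
and $h_-\ge n$ on $(0,r_0]$. In particular the claim holds there.

\emph{Step 2: a lower bound for $r_0$.} Let $\nu^2=A_+t_+^2$, so that $\nu R\ge1$. Since $f_-\le t_-$, we have $V_+\ge-\nu^2$. The function $y=\nu r-(\nu r)^3/8$ satisfies $y''+y'/r-y/r^2=-\nu^3r$. For $\nu r\le1$ it follows that
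$$
\big(r(f_+'y-f_+y')\big)'=rf_+(V_+y+\nu^3r)\ge0 .
$$
So $f_+/y$ is nondecreasing there, and $f_+\le\frac87t_+\nu r$. This bound is trivial for $\nu r\ge1$. Consequently $\nu^2r_0^2\ge\frac34\tau$, and $N_+(r_0)=\nu^2r_0^2\tau\ge\frac34\tau^2$.

\emph{Step 3: the region $r\ge r_0$.} Apply Lemma~\ref{minp} to the first component on all of $(0,R)$, with $b=\frac43$ and $m=\frac34$. This gives $h_+\ge(\frac43+N_+)^{-1}$. As $N_+$ is increasing, for $r\ge r_0$ we obtain
$$
N_+h_+\ge\frac{\frac34\tau^2}{\frac43+\frac34}\ge\frac{\tau^2}3,\qquad\text{hence}\qquad S_-\ge\frac{|B|}{A_+}\frac{\tau^2}3\ge\frac{4n^3}\gamma .
$$
Now apply Lemma~\ref{minp} to the second component on $(r_0,R)$, with $b=4n^2/\gamma$ and $m=n$. Step 1 supplies the condition at $r_0$. The result is $\gamma N_-h_-\ge4n^2(n-h_-)$. Where $h_-<n$ this implies the claim, and elsewhere the claim is trivial.
\end{proof}

\begin{proof}[Proof of (i) of Theorem~\ref{main1}]
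Let $2\le k<2n$. Since $n_+=1$, the bracket of the first component in \eqref{Qab} is at least $\dot\alpha_+^2+\dot\beta_+^2$. This component needs no help from $\cA$, so we may use $\cA(X,Y)\ge\gamma A_-Y^2$.

For the second component we drop the subscript. Integration by parts gives
$$
\int f^2(\dot\alpha^2+k^2\alpha^2)\,ds=\int f^2\big[(\dot\alpha+k\alpha)^2+2kh\alpha^2\big]ds,
$$
and likewise for $\beta$. Therefore
\begin{align*}
Q_k\ge{}&\int f_+^2(\dot\alpha_+^2+\dot\beta_+^2)\,ds+\int f^2\big[(\dot\alpha+k\alpha)^2+(\dot\beta+k\beta)^2\big]ds\\
&+2\int f^2\big[(kh+\gamma N)\alpha^2-2kn\,\alpha\beta+kh\,\beta^2\big]ds .
\end{align*}
The last quadratic form has positive diagonal entries and determinant $k[\gamma Nh-k(n^2-h^2)]$, which is nonnegative by Proposition~\ref{key}. So $Q_k$ is strongly positive, with weights $f_+$ and $r^{-k}f_-$. Proposition~\ref{easy} and Lemma~\ref{red} complete the proof.
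\end{proof}

In the dimensionless parameters, \eqref{crit} says that $\kappa>1$ and $12n^3\eps^2\le\gamma^2(\kappa-1)^2/\kappa$. This proves the stability assertion of Theorem~\ref{main2}(i).

\section{Instability}

Here $R=\infty$. Fix $\chi_j\in C_c^\infty(0,\infty)$ with $0\le\chi_j\le1$, $\chi_j\to1$ locally uniformly and $\int\chi_j'^2\,r\,dr\to0$. For smooth bounded $y$,
\begin{equation}\label{cut}
Q_k(\chi_jy)=\int_0^\infty\chi_j^2\,y\cdot\cL_ky\;r\,dr+o(1).
\end{equation}

\begin{proof}[Proof of (ii) of Theorem~\ref{main1}]
If $B=0$, then $\psi_-$ is a rescaled vortex of \eqref{GL} of degree at least two, which is unstable \cite{OS}.

If $B>0$, we modify the test function of \cite{AG2} by taking absolute values. Let
$$
\hat z=(|f_+'|,\ n_+f_+/r,\ -|f_-'|,\ -n_-f_-/r).
$$
Then
$$
Q_1(\chi_j\hat z)\le Q_1(\chi_jz)-4B\int_0^\infty\chi_j^2f_+f_-\big(f_+'f_-'+|f_+'f_-'|\big)r\,dr .
$$
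The first term on the right tends to zero by \eqref{jac} and \eqref{cut}. The last integrand is nonnegative, and $f_+'f_-'>0$ for small $r>0$. So $Q_1(\chi_j\hat z)<0$ for large $j$.

It remains to treat $n_\pm\ge2$. This is the case attributed to Gao's thesis in \cite{AG2}, and we include a proof for completeness. Now $z/r$ is bounded. Let $W=\frac14\cA(f_+^2-t_+^2,f_-^2-t_-^2)$, so that $W'=\sum_\pm Vff'$. By convexity of $\cA$, $W(r)-W(0)\le\frac12\sum_\pm Vf^2$. Thus \eqref{jac} and \eqref{cut} give
$$
\lim_jQ_2(\chi_jz/r)=2\int_0^\infty\frac{W'}{r^2}dr=4\int_0^\infty\frac{W-W(0)}{r^3}dr\le2\sum_\pm\int_0^\infty\frac{Vf^2}{r^3}dr .
$$
With $g=f/r^2$, equation \eqref{ode} reads $Vf=r^2g''+5rg'-(n^2-4)g$. Hence, for each component,
$$
\int_0^\infty\frac{Vf^2}{r^3}dr=-2g(0)^2-\int_0^\infty\Big[rg'^2+\frac{n^2-4}rg^2\Big]dr<0,
$$
and $\Psi$ is unstable.
\end{proof}

\begin{proof}[Proof of (i) and (ii) of Theorem~\ref{main2}]
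Suppose that $u=fe^{i\theta}$, $v=ge^{in\theta}$ is stable. By Lemma~\ref{mono}, $f$ and $g$ increase from $0$ to $1$. By \eqref{uv}, $\Delta u$, and hence $\nabla u$, is bounded independently of $\eps$ and $n$. So $a=1-\kappa+\kappa f^2$ satisfies $0<a'\le C_1(\kappa,\sigma)$. Away from the origin,
$$
\Delta g=(\eps^{-2}g^2-P)g,\qquad P=\eps^{-2}a-n^2/r^2 .
$$
The increasing function $P$ has a single zero $r_*$. Put $K=n/r_*$ and $d=10/K$. For $r\le r_*+2d$,
$$
P\le P_0:=2d\,(C_1\eps^{-2}+2K^3/n).
$$

Let $|x_0|\le r_*+d$ and $\eta=d^2-|x-x_0|^2$. At a maximum point of $\eta g$ in $\DD_d(x_0)$ we have $\eta^2\Delta g\le(2|\nabla\eta|^2+4\eta)g\le8d^2g$, and so $\eps^{-2}\eta^2g^2\le d^4P_0+8d^2$. It follows that
$$
\eps^{-2}g^2\le P_0+8/d^2\qquad\text{for }r\le r_*+d .
$$
Now perturb $v$ alone by the real radial function $\zeta=r^{-1/2}\sin(\pi(r-r_*)/d)$, supported in $[r_*,r_*+d]$. On this interval $\eps^{-2}a\ge K^2$, so stability gives
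$$
0\le\int\big[\zeta'^2+\eps^{-2}(2g^2-a)\zeta^2\big]r\,dr\le\Big(\frac{\pi^2+16}{d^2}+2P_0-K^2\Big)\int\zeta^2r\,dr .
$$
Thus $K^2\le0.26K^2+40C_1\eps^{-2}/K+80K^2/n$. We conclude that
\begin{equation}\label{Kb}
K\le C\eps^{-2/3}\quad\text{and}\quad a(r_*)=\eps^2K^2\le C\eps^{2/3},\qquad\text{if }n\ge400 .
\end{equation}

Let $\kappa>1$ and $n\ge400$. For small $\eps$, \eqref{uv} and \eqref{Kb} give, on $(0,r_*)$,
$$
-f''-\frac{f'}r+\frac f{r^2}\ge\Big(\frac{1-a}\kappa-\sigma\kappa a\Big)f\ge\frac f{2\kappa}.
$$
Sturm comparison with the Bessel function $J_1(r/\sqrt{2\kappa})$ yields $r_*\le4\sqrt{2\kappa}$. Hence $n=Kr_*\le C\eps^{-2/3}$, which completes (i).

Let $\kappa<1$. Since $a\ge1-\kappa$, \eqref{Kb} excludes $n\ge400$ for small $\eps$. Suppose the solution were stable for a fixed $n\ge2$ along a sequence $\eps\to0$. Then a subsequence of $v(\eps x)$ would converge locally to a stable solution $g_0(r)e^{in\theta}$ of $-\Delta v=(1-\kappa-|v|^2)v$, with $g_0$ bounded and nondecreasing. This limit is either zero or a rescaled degree-$n$ vortex of \eqref{GL}. Both are unstable, and (ii) follows.
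\end{proof}

\section{Stable solutions without symmetry}

We now prove Theorem~\ref{main2}(iii). Fix $0<\kappa\le1$, $\sigma>0$ and $n\ge2$, and put $a_0=1-\kappa$. Note that $|u|^2\le a(u)\le1$ when $|u|\le1$. We minimize a renormalized energy under an obstacle which forbids distant zeros, and then show that a translate of the minimizer does not touch the obstacle. The use of Jacobian lower bounds to find local minimizers goes back to \cite{MSZ}. Two known results are needed.

\begin{description}
\item[(A)] \cite{HH,BMR,Sh,M96,San} The degree-one vortex $U=f_0(r)e^{i\theta}$ of \eqref{GL} satisfies $f_0'>0$ on $[0,\infty)$, $1-f_0\in H^1(\RR^2)$ and $\int(1-|U|^2)^2=2\pi$. It is locally minimizing, that is, it minimizes $\int e$ on each disk for its own boundary values. Every nonconstant locally minimizing solution is $e^{i\alpha}U(\cdot-p)$ or the conjugate of such a map.
\item[(B)] \cite{JS} Let $D$ be a disk and $\int_D\frac12|\nabla w_\eps|^2+\frac1{4\eps^2}(1-|w_\eps|^2)^2\le C\lep$. Along a subsequence, $\det\nabla w_\eps$ converges in distributions to a finite sum $\pi\sum d_j\delta_{\xi_j}$, with nonzero integers $d_j$. The energy in any disk $D'\subset D$ is then at least $(\pi\sum_{\xi_j\in D'}|d_j|-o(1))\lep$.
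\end{description}

Let $X_d$ be the set of bounded $w\in H^1_{loc}(\RR^2;\CC)$ which, outside some disk, satisfy
$$
|w|\ge\tfrac14,\qquad w=|w|e^{i(d\theta+\varphi)},\qquad 1-|w|\in H^1,\qquad\nabla\varphi\in L^2 .
$$
For $(u,v)\in X_1\times X_n$ define
$$
I(u)=\lim_{R\to\infty}\Big(\int_{\DD_R}e(u)-\pi\ln R\Big),\qquad J_\eps(u,v)=\lim_{R\to\infty}\Big(\int_{\DD_R}e_\eps(u,v)-\pi n^2\ln R\Big).
$$
If $|u|,|v|\ge\frac14$ on $\Sigma=\{|x|>L\}$, the phases $\varphi$ extend to $\Sigma$, by the lifting of $H^1$ maps from an annulus to the circle. Since $\partial_\theta\varphi$ has mean zero on circles, the limits exist, and
\begin{equation}\label{ren}
\begin{aligned}
I(u)&=\int_{\DD_L}e(u)+\int_\Sigma e(e^{-i\theta}u)+\cR_1(u),\\
J_\eps(u,v)&=\int_{\DD_L}e_\eps(u,v)+\int_\Sigma e_\eps(u,e^{-in\theta}v)+\cR_n(v),\\
\cR_d(w)&:=\frac12\int_\Sigma(|w|^2-1)\frac{d^2+2d\,\partial_\theta\varphi}{r^2}-\pi d^2\ln L .
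\end{aligned}
\end{equation}
The spaces $X_d$ are translation invariant. So are $I$ and $J_\eps$, because the densities are nonnegative and $\DD_{R-|p|}\subset\DD_R(p)\subset\DD_{R+|p|}$. The following lemma is a form of (A); compare \cite{GPS}.

\begin{lemma}\label{Imin}
For $u\in X_1$ we have $I(u)\ge I(U)$, with equality only if $u=e^{i\alpha}U(\cdot-p)$.
\end{lemma}

\begin{proof}
Let $\chi=\chi_1(r/R)$ be a cut-off equal to $0$ on $\DD_R$ and to $1$ outside $\DD_{2R}$, and let $\varphi_R$ be the mean of $\varphi$ on $\DD_{2R}\setminus\DD_R$. Define $u_R$ by replacing $|u|$ with $|u|+\chi(f_0-|u|)$ and $\varphi$ with $\varphi+\chi(\varphi_R-\varphi)$. By Poincar\'e's inequality and \eqref{ren}, $I(u_R)\to I(u)$. Since $u_R=e^{i\varphi_R}U$ outside $\DD_{2R}$, (A) gives $I(u_R)\ge I(U)$. In the case of equality $u$ is locally minimizing, and (A) applies again.
\end{proof}

Now fix $L\ge40n$ with $f_0(L/2)\ge\frac9{10}$, and set
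$$
\cK=\big\{(u,v)\in X_1\times X_n:\ |u|,|v|\ge\tfrac14\text{ a.e.\ in }\Sigma\big\}.
$$
For $d\le n$ and $|w|\ge\frac14$ on $\Sigma$, Young's inequality gives
$$
|\cR_d(w)|\le\frac1{10}\int_\Sigma\big[|\nabla(e^{-id\theta}w)|^2+(1-|w|^2)^2\big]+C .
$$
So on $\cK$, for $\eps\le\frac12$,
\begin{equation}\label{rem}
\begin{aligned}
|\cR_1(u)|&\le\frac12\int_\Sigma e(e^{-i\theta}u)+C,\\
|\cR_n(v)|&\le\frac12\int_\Sigma e_\eps(u,e^{-in\theta}v)+\int_\Sigma(1-|u|^2)^2+C .
\end{aligned}
\end{equation}
Both \eqref{ren} and \eqref{rem} also hold with $2L$ in place of $L$.

\begin{lemma}\label{exist}
For small $\eps$, the functional $I+\sigma\eps^2J_\eps$ has a minimizer $(u_\eps,v_\eps)$ in $\cK$ with $|u_\eps|,|v_\eps|\le1$. Any such minimizers satisfy
\begin{equation}\label{ub}
\int_{\DD_{2L}}e_\eps(u_\eps,v_\eps)+\frac12\int_{|x|>2L}e_\eps(u_\eps,e^{-in\theta}v_\eps)\le J_\eps(u_\eps,v_\eps)+C\le(\pi na_0+o(1))\lep .
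\end{equation}
Every sequence $\eps\to0$ has a subsequence along which $u_\eps\to u_0=e^{i\alpha}U(\cdot-p)$ in $H^1_{loc}$ and $e(e^{-i\theta}u_\eps)\to e(e^{-i\theta}u_0)$ in $L^1(\Sigma)$.
\end{lemma}

\begin{proof}
Since $B<0$, we have $\cA(\min(X,0),\min(Y,0))\le\cA(X,Y)$. So truncating both moduli at $1$ does not increase the energy. For small $\eps$, \eqref{rem} shows that the functional is bounded below, and that the four nonnegative integrals in \eqref{ren} are bounded along a minimizing sequence. These integrals are weakly lower semicontinuous. The terms $\cR_d$ are weakly continuous, because $(|w|^2-1)/r$ converges strongly in $L^2(\Sigma)$ and $r^{-2}\in L^2(\Sigma)$. Hence a minimizer exists.

For distinct points $b_1,\dots,b_n\in\DD_1$ put
\begin{equation}\label{wb}
w_b(x)=\prod_j\frac{x-b_j}{\max(|x-b_j|,\eps)}\qquad(x\in\CC).
\end{equation}
The function $\sqrt{a(U)}$ is Lipschitz. The pair $(U,\sqrt{a(U)}\,w_b)$ lies in $\cK$, and its value of $J_\eps$ is at most $\pi\sum_ja(U(b_j))\lep+C(b)$. Taking the $b_j$ close to $0$, we obtain
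$$
I(u_\eps)+\sigma\eps^2J_\eps(u_\eps,v_\eps)\le I(U)+\sigma\eps^2(\pi na_0+o(1))\lep .
$$
By \eqref{rem}, the two integrals in $I(u_\eps)$ are bounded, and the first inequality in \eqref{ub} holds. Lemma~\ref{Imin} then gives the second, and also $I(u_\eps)\to I(U)$. A weak limit $u_0$ has $I(u_0)\le I(U)$, so it has the stated form. Since $\cR_1(u_\eps)\to\cR_1(u_0)$, each lower semicontinuous term of $I$ converges. This gives the strong convergence.
\end{proof}

It is enough to prove the assertions of Theorem~\ref{main2}(iii) along a subsequence of an arbitrary sequence $\eps\to0$, so we pass to subsequences freely. Write $a_\eps=a(u_\eps)$. We do not yet know that the minimizer solves the equations, and the next lemma is a substitute.

\begin{lemma}\label{fold}
Let $w$ be $u_\eps$ or $v_\eps$, multiplied by a constant of modulus one. Let $V$ be the corresponding potential, $|u_\eps|^2-1-\sigma\kappa(|v_\eps|^2-a_\eps)$ or $\eps^{-2}(|v_\eps|^2-a_\eps)$. If $\re w\ge|\im w|$ on the boundary of a disk $D$, then $y=\max(|\re w|,|\im w|)$ satisfies $-\Delta y+Vy\ge0$ weakly in $D$.
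\end{lemma}

\begin{proof}
Let $T$ fold $\CC$ onto the sector $\{\re\xi\ge|\im\xi|\}$ by reflections in the two diagonals. Then $\re T(w)=y$. Replacing $w$ by $T(w)$ in $D$ preserves the trace, $|w|$ and $|\nabla w|$, so it produces another minimizer. For $t\ge0$ and $0\le\zeta\in C_c^\infty(D)$ we have $|T(w)+t\zeta|\ge|w|$. This variation is therefore admissible, and we differentiate at $t=0$.
\end{proof}

\begin{prop}\label{low}
We have $|u_\eps|\ge|u_0|-o(1)$, uniformly a.e.\ in $\RR^2$. For each $\eta>0$ and small $\eps$, we have $|v_\eps|\ge\frac35\sqrt{a(u_0)}$ a.e.\ outside $\DD_{2\eta}(p)$.
\end{prop}

\begin{proof}
\emph{Step 1: the bound on $u_\eps$.} Suppose $|u_\eps|\le|u_0|-\delta$ at Lebesgue points $x_\eps$, for some $\delta>0$. By Lemma~\ref{exist}, $u_\eps(x_\eps+\cdot)$ subconverges in $H^1(\DD_1)$ to a map $\hat u$ which is a translate of $u_0$ or a constant of modulus one. After a rotation, $\hat u(0)=\lim|u_0(x_\eps)|\ge\delta$. Along a subsequence the convergence is uniform on almost every circle $\partial\DD_r$.

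For small such $r$, Lemma~\ref{fold} applies in $\DD_r(x_\eps)$. It gives $-\Delta y\ge-C$, with $y\ge\hat u(0)-Cr-o(1)$ on the boundary. By the maximum principle, $|u_\eps|\ge y\ge\hat u(0)-C'r-o(1)$ inside. For small $r$ this is a contradiction.

\emph{Step 2: the energy of $v_\eps$ concentrates at $p$.} We claim that
\begin{equation}\label{conc}
\int_{\DD_\eta(p)\cap\DD_{2L}}e_\eps(u_\eps,v_\eps)\ge(\pi na_0-o(1))\lep\qquad\text{for every }\eta>0 .
\end{equation}
This is trivial if $a_0=0$. Otherwise define
$$
w_\eps=\frac{v_\eps}{\sqrt{a_\eps}},\qquad \tilde e_\eps=\frac12|\nabla w_\eps|^2+\frac{a_\eps}{4\eps^2}(1-|w_\eps|^2)^2 .
$$
Then
\begin{equation}\label{split}
e_\eps(u_\eps,v_\eps)=a_\eps\tilde e_\eps+\tfrac12|w_\eps|^2|\nabla\sqrt{a_\eps}|^2+\tfrac14\nabla a_\eps\cdot\nabla|w_\eps|^2 .
\end{equation}
On $\DD_{2L}$, $w_\eps$ is bounded, $\|\nabla a_\eps\|_2\le C$ and $\|\nabla w_\eps\|_2\le C\lep^{1/2}$. So the last two terms are $O(\lep^{1/2})$ in $L^1(\DD_{2L})$, and (B) applies to $w_\eps$ with parameter $\eps/\sqrt{a_0}$.

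Let $\chi\in C_c^\infty(\DD_{2L})$ be radial, with $0\le\chi\le1$ and $\chi=1$ on $\DD_L$. Then
$$
\int\chi\det\nabla w_\eps=-\frac12\int_\Sigma\chi'(r)\,|w_\eps|^2\,\frac{n+\partial_\theta\varphi_\eps}r=\pi n+O(\eps\lep).
$$
Thus $\sum|d_j|\ge n$. On the other hand $a_\eps\ge a(u_0)-o(1)$ by Step 1. Applying (B) in small disks about the $\xi_j$ and using \eqref{ub}, we find $\sum|d_j|\,a(u_0(\xi_j))\le na_0$. Since $a(u_0)>a_0$ away from $p$, the only point $\xi_j$ is $p$. Now (B) gives \eqref{conc}.

\emph{Step 3: the bound on $v_\eps$.} By \eqref{ub} and \eqref{conc}, $\int_{\DD_\eta(x)}e_\eps(u_\eps,v_\eps)=o(\lep)$ uniformly for $|x-p|\ge2\eta$. For each such $x$, choose $r\in(\eps,\sqrt\eps)$ with
$$
r\int_{\partial\DD_r(x)}e_\eps(u_\eps,v_\eps)=o(1),
$$
and such that the bound of Step 1 holds a.e.\ on this circle. Let $\bar a=a(u_0(x))\ge f_0(2\eta)^2$. On the circle, the oscillation of $v_\eps$ and the mean of $(|v_\eps|^2-a_\eps)^2$ are both $o(1)$. So, after a rotation, $v_\eps$ is within $o(1)$ of a real number which is at least $\sqrt{\bar a}-o(1)$.

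Lemma~\ref{fold} therefore applies, with $y\ge m:=\frac23\sqrt{\bar a}$ on the circle. Where $y<m$ we have $|v_\eps|^2\le2y^2<\frac89\bar a\le a_\eps$, and so $V\le0$. Testing with $(m-y)^+$ gives $|v_\eps|\ge y\ge m$ in $\DD_r(x)$. The assertion follows from the uniform continuity of $u_0$.
\end{proof}

\begin{proof}[Proof of (iii) of Theorem~\ref{main2}]
\emph{Step 1: removal of the obstacle.} By Proposition~\ref{low} and the choice of $L$, we have $|u_\eps|,|v_\eps|\ge\frac12$ outside $\DD_{L/2}(p)$. The translate $(u_\eps,v_\eps)(\cdot+p)$ belongs to $\cK$ and has the same energy, so it is also a minimizer. We replace $(u_\eps,v_\eps)$ by this translate, and after a change of phase we have $u_0=U$.

Every bounded, compactly supported $H^1$ perturbation of size at most $\frac14$ on $\Sigma$ is now admissible. Hence $(u_\eps,v_\eps)$ is a smooth solution of \eqref{uv} with the stated minimizing property. Its potential energy is finite and its gradient is bounded, so both moduli tend to $1$. Its degree is $[1,n]$.

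\emph{Step 2: the zeros are simple.} From now on $\kappa<1$. Since $\Delta u_\eps$ is bounded, so are $\nabla a_\eps$ and $\Delta a_\eps$, and $u_\eps\to U$ in $C^1_{loc}$. By Proposition~\ref{low}, $u_\eps$ has exactly one zero. A further translation by $o(1)$ puts it at the origin, and then
\begin{equation}\label{well}
c|x|^2\le a_\eps(x)-a_0\le C|x|^2\quad\text{in }\DD_{2L}.
\end{equation}

Suppose $|w_\eps(x_\eps)|\le\frac12$. Then $x_\eps\to0$ by Proposition~\ref{low}. The maps $w_\eps(x_\eps+\eps\,\cdot/\sqrt{a_0})$ subconverge in $C^1_{loc}$ to a solution of \eqref{GL}. The limit is locally minimizing, because $v_\eps$ may be varied freely in $\DD_L$. Its modulus at $0$ is at most $\frac12$, so it is nonconstant, and by (A) it is a vortex of degree $\pm1$.

It follows that the zeros of $v_\eps$ tend to $0$, are non-degenerate, and are at mutual distances much larger than $\eps$. It also follows that $|w_\eps|\ge\frac12$ at distance at least $\Lambda\eps$ from the zeros, for a fixed $\Lambda$. The degrees of the zeros are $\pm1$ and add up to $n$.

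\emph{Step 3: a family of circles.} Take a set of at most $n+1$ zeros $x_i$. Call $r$ \emph{good} if no distance $|x_i-x_j|$ lies in $[r/2,2r]$. The other radii form a set of bounded measure for $dr/r$. For good $r$, the relation $|x_i-x_j|<r/2$ is an equivalence relation, and we call its classes clusters. For each good $r$ and each cluster, draw the circle of radius $r$ about the member of lowest index.

These circles are pairwise disjoint. Indeed, consider $\partial\DD_r(x_i)$ and $\partial\DD_{r'}(x_j)$ with $r\le r'$ and $i\ne j$. If $|x_i-x_j|>2r'$, they do not meet. Otherwise $|x_i-x_j|<r'/2$, so $j<i$. Then $x_j$ is not in the $r$-cluster of $x_i$, so $2r<|x_i-x_j|<r'/2$, and the first circle lies inside the second.

\emph{Step 4: there are exactly $n$ zeros.} By \eqref{ub} and \eqref{split},
\begin{equation}\label{ub2}
\int_{\DD_1}\tilde e_\eps\le(\pi n+o(1))\lep .
\end{equation}
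From \eqref{uv} we have $\Delta w_\eps=\eps^{-2}a_\eps(|w_\eps|^2-1)w_\eps+O(1+|\nabla w_\eps|)$. Multiplying by $(x-x_i)\cdot\nabla w_\eps$ gives the Pohozaev inequality
$$
r\int_{\partial\DD_r(x_i)}\tilde e_\eps\ge\int_{\DD_r(x_i)}\frac{a_\eps}{2\eps^2}(1-|w_\eps|^2)^2-Cr\lep\qquad(r\le\tfrac12).
$$
Let $r\in[\eps\lep,\lep^{-2}]$ be good. By Step 2 and (A), each zero in the cluster of $x_i$ contributes at least $\pi-o(1)$ to the right side. If there were $n+1$ zeros, integration over their circles would give $\int_{\DD_1}\tilde e_\eps\ge(\pi(n+1)-o(1))\lep$, contrary to \eqref{ub2}. So there are exactly $n$ zeros, each of degree $+1$.

\emph{Step 5: the distances.} Put $\ell_0=\lep^{-1/2}$ and $\ell=\max|x_i|$. Compare the minimizer with $(u_\eps,\sqrt{a_\eps}\,w_b)\in\cK$, where $b_j=\ell_0e^{2\pi ij/n}$ in \eqref{wb}. Since $\nabla a_\eps$ and $\Delta a_\eps$ are bounded, integration by parts shows that the last two terms of \eqref{split} have bounded integrals over $\DD_{2L}$, for $w_b$ as well as for $w_\eps$. Also $\int_{\DD_{2L}}|x|^2|\nabla w_b|^2\le C(1+\ell_0^2\lep)\le 2C$. Hence \eqref{ub} and \eqref{well} give
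\begin{equation}\label{ub3}
\int_{\DD_1}a_\eps\tilde e_\eps\le\pi a_0\big[n\lep+n(n-1)\ln(1/\ell_0)\big]+C .
\end{equation}

Take a circle from Step 3, of radius $r\in[2\Lambda\eps,\frac12]$, around a cluster of $m$ zeros. On it $|w_\eps|\ge\frac12$, and $w_\eps$ has degree $m$. If $\delta$ is the mean of $|1-|w_\eps|^2|$ on the circle, the Cauchy--Schwarz inequality gives
$$
\int_{\partial\DD_r(x_i)}\tilde e_\eps\ge\frac{\pi m^2}r(1-4\delta)+\frac{\pi a_0r}{2\eps^2}\delta^2\ge\frac{\pi m^2}r-\frac{C\eps^2}{r^3}.
$$
The sum of $m^2$ over the clusters is the number of ordered pairs $(i,j)$ with $|x_i-x_j|<r$. Integrating in $r$,
$$
\int_{\DD_1}\tilde e_\eps\ge\pi n\lep-\pi\sum_{i\ne j}\ln|x_i-x_j|-C .
$$
If $\ell\ge\ell_0$, consider the circles of radius at most $\ell/4$ which enclose the zero farthest from the origin. They lie in $\{|x|\ge\ell/2\}$ and carry energy at least $\lep$. By \eqref{well}, $\int_{\DD_1}(a_\eps-a_0)\tilde e_\eps\ge c(\ell/\ell_0)^2$ in that case. Comparing with \eqref{ub3}, we obtain in all cases
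$$
c\Big(\frac\ell{\ell_0}\Big)^2+\pi a_0\sum_{i\ne j}\ln\frac{\ell_0}{|x_i-x_j|}\le C .
$$
Since $|x_i-x_j|\le2\ell$, this gives first $\ell\le C\ell_0$, and then $|x_i-x_j|\ge c\,\ell_0$.
\end{proof}

We end with some questions that are not settled here. In view of \cite{AS}, we expect the points $\lep^{1/2}x_i$ to approach a minimizer of a logarithmic Coulomb gas in a harmonic well. We have not classified all stable entire solutions. Theorem~\ref{main1}(ii) suggests that a nonconstant one must always have a component of degree $\pm1$, and that for $B>0$ the other degree must vanish. Our parameter ranges also exclude the balanced model of \cite{ABM1,ABM2}, and we do not know whether it has a stable vortex of higher degree.

\end{document}
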